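\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the Flanders theorem over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\D$ be a division ring of finite dimension $d$ over a central subfield $\F$, and let $n\geq p\geq r$.
De Seguins Pazzis proved that an $\F$-affine space of $n\times p$ matrices over $\D$ with rank at most $r$
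has dimension at most $dnr$, and he determined the extremal spaces.
We prove both statements directly, without induction. The bound comes from one dimension count.
The classification rests on the fact that two proper affine subspaces can cover an affine space only if they are
the two cosets of a subgroup of index $2$.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A03, 15A30.

\vskip 2mm
\noindent
\emph{Keywords:} Flanders's theorem, Division ring, Affine spaces of matrices, Bounded rank, Schur complement.

\section{Introduction}

In this note, $\D$ is a division ring and $\F$ is a central subfield of $\D$ for which $d:=[\D:\F]$ is finite.
We write $\Mat_{n,p}(\D)$ for the $\F$-vector space of $n\times p$ matrices over $\D$, and $E_{i,j}$ for its matrix units.
The square matrices of size $n$ form the ring $\Mat_n(\D)$, and the invertible ones form the group $\GL_n(\D)$.

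Columns are multiplied by scalars on the right. The rank of a matrix $M$ is the dimension over $\D$ of its column space $\im M$.
A matrix, or a set of matrices, is \textbf{equivalent} to each of its images under the maps $M\mapsto PMQ$, with $P$ and $Q$ invertible.
These maps are $\F$-linear and preserve the rank, and matrices of a given size and rank are all equivalent.
As in \cite{dSPskew}, $\calR(0,r)$ stands for the space of matrices that are zero outside the first $r$ columns,
and $\calR(r,0)$ for the space of those that are zero outside the first $r$ rows.

Our subject is the following result \cite[Theorem 2]{dSPskew}.

\begin{theo}[de Seguins Pazzis]\label{main}
Let $n\geq p\geq r\geq 0$ be integers, and let $\calV$ be an $\F$-affine subspace of $\Mat_{n,p}(\D)$
whose elements all have rank at most $r$. Then
$$\dim_\F \calV\leq dnr.$$
When $\dim_\F\calV=dnr$, one of the following holds:
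\begin{enumerate}[(a)]
\item $\calV$ is equivalent to $\calR(0,r)$;
\item $n=p$ and $\calV$ is equivalent to $\calR(r,0)$;
\item $(n,p,r)=(2,2,1)$, $\#\D=2$ and $\calV$ is equivalent to
$$\calU_2:=\biggl\{\begin{bmatrix} x & 0\\ y & x+1\end{bmatrix} \mid x,y\in\D\biggr\}.$$
\end{enumerate}
\end{theo}

For $\D=\F$, this goes back to Dieudonn\'e \cite{Dieudonne}, who dealt with singular square matrices.
Linear spaces with an arbitrary bound on the rank were treated by Flanders \cite{Flanders} under restrictions on the field,
and by Meshulam \cite{Meshulam} over every field. The affine version is in \cite{affpres}.
Recently, Wigderson \cite{Wigderson} has reproved the inequality for linear spaces over fields, by duality and a transfer from finite fields.
In the non-commutative setting, \v{S}emrl \cite{Semrl} settled the case of linear spaces of singular square matrices,
with $\D$ infinite and $\F$ its center.

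The only earlier proof of the whole of Theorem \ref{main} that we know is the one in \cite{dSPskew}.
It is an induction on $n$, $p$ and $r$. It needs a structure lemma for spaces that have many directions of rank $1$,
a proof that a certain map is range-compatible, the classification of range-compatible homomorphisms,
and a six-parameter computation for case (c). The proof below uses none of these.

The closest earlier argument is de Seguins Pazzis's proof over fields \cite[Section 3]{affpres}, which itself starts as Flanders's does.
We keep its outline: write the matrices in four blocks around an element of maximal rank,
apply the Schur complement identity to the space $W$ of directions whose upper-left block is zero,
show that in the extremal case one off-diagonal block vanishes on $W$, and conclude by spanning with invertible matrices.

The difficulty lies in the third of these steps, and this is where our contribution is.
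In \cite{affpres}, one polarizes a quadratic identity for each invertible upper-left block,
and the resulting system is solved case by case (Lemma 7 there).
One of the cases also requires multiplying by a scalar other than $0$ and $1$, which is not possible here when $\#\F=2<\#\D$.
We look instead at upper-left blocks \emph{of rank $r-1$}. For those, the rank condition says that one of two linear maps must vanish,
so that a translate of $W$ is covered by two affine subspaces.
This settles all division rings and all sizes together, except when $r=1$ and $\#\D=2$; in that case, the same covering lemma produces $\calU_2$.
As for the inequality, we replace the trace form of \cite{affpres} with a count of kernel and image that applies to rectangular matrices over $\D$.
We recall counts of this kind from the work on large spaces over fields, in particular \cite{dSPclass}, and claim no novelty for that device.

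Section \ref{basic} proves three elementary facts, each in a few lines. Section \ref{proof} derives Theorem \ref{main} from them.
No result from the works cited above is assumed.

\section{Basic results}\label{basic}

\subsection{Block lemma}

Part (i) below is the classical Schur complement identity.

\begin{lemma}\label{block}
Let $n\geq p>r>0$, and let $M=\begin{bmatrix} A & B\\ C & Z\end{bmatrix}\in\Mat_{n,p}(\D)$ have rank at most $r$, where $A\in\Mat_r(\D)$.
\begin{enumerate}[(i)]
\item If $A$ is invertible, then $Z=CA^{-1}B$.
\item If $A$ has rank $r-1$ and its $i$-th row and $j$-th column are zero, then the $i$-th row of $B$ is zero or the $j$-th column of $C$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever the first $r$ columns of $M$ are independent, they span $\im M$, so $B=AX$ and $Z=CX$ for some matrix $X$. This gives (i).
In (ii), $\Ker A$ is spanned by the $j$-th standard basis vector $e_j$.
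If $Ce_j\neq 0$, the first $r$ columns of $M$ are therefore independent, and the $i$-th row of $B=AX$ is zero.
\end{proof}

\subsection{Covering lemma}

The next fact is folklore.

\begin{lemma}\label{cover}
Let an affine space $\calX$, with translation vector space $T$, be the union of two proper affine subspaces $\calX_1$ and $\calX_2$.
Then $\calX_1$ and $\calX_2$ are disjoint and have the same translation vector space, which is a subgroup of index $2$ in $T$.
\end{lemma}

\begin{proof}
Let $T_1$ and $T_2$ be their translation vector spaces, and pick $x\in\calX$ outside $\calX_1$.
The coset $x+T_1$ misses $\calX_1$, so it lies in $\calX_2$, whence $T_1\subset T_2$. By symmetry, $T_1=T_2$.
Thus $\calX$ consists of two cosets of $T_1$, and they are distinct because $\calX_1\neq\calX$.
\end{proof}

\subsection{Differences of invertible matrices}

Here is an additive form of \cite[Lemma 5]{affpres}.

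\begin{lemma}\label{diff}
Let $r\geq 1$, and assume that $r>1$ or $\#\D>2$.
Then the matrices $P-Q$, with $P,Q\in\GL_r(\D)$, generate the additive group $\Mat_r(\D)$.
\end{lemma}

\begin{proof}
One such difference has rank $1$: take $(I_r+E_{1,2})-I_r$ if $r>1$, and $a-1$ with $a\notin\{0,1\}$ if $r=1$.
By equivalence, every matrix of rank $1$ is such a difference, and the matrices of rank $1$ generate the group.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

It is enough to treat the case in which $r$ is the greatest rank in $\calV$.
Indeed, if the greatest rank is $s<r$, that case gives $\dim_\F\calV\leq dns<dnr$.
The theorem is immediate for $r=0$ and for $r=p$, so we take $0<r<p$.
After an equivalence, $\calV$ contains
$$J:=\begin{bmatrix} I_r & 0\\ 0 & 0\end{bmatrix}.$$
Hence $\calV=J+V$, where $V$ is an $\F$-linear subspace. Write each $M\in\Mat_{n,p}(\D)$ as
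$$M=\begin{bmatrix} A(M) & B(M)\\ C(M) & Z(M)\end{bmatrix}\quad\text{with $A(M)\in\Mat_r(\D)$,}$$
and put
$$W:=V\cap\Ker A,\qquad W_0:=W\cap\Ker B.$$

\subsection{The inequality}

For $N\in W$, Lemma \ref{block}(i) applied to $J+N$ gives
\begin{equation}\label{schur}
Z(N)=C(N)\,B(N).
\end{equation}
In particular $Z$ vanishes on $W_0$, so $C$ is injective on $W_0$.
For $N_0\in W_0$ and $N\in W$, subtracting \eqref{schur} from the same identity for $N+N_0$ gives
$$C(N_0)\,B(N)=0.$$
Let $U:=\sum_{N\in W}\im B(N)\subset\D^r$, and let $t$ be the dimension of $U$ over $\D$.
The matrices in $B(W)$ map $\D^{p-r}$ into $U$, and those in $C(W_0)$ are maps $\D^r\to\D^{n-r}$ that vanish on $U$.
Since $p\leq n$, we get
\begin{align*}
\dim_\F W & =\dim_\F B(W)+\dim_\F C(W_0)\\
& \leq dt(p-r)+d(r-t)(n-r)\leq dr(n-r).
\end{align*}
Consequently,
$$\dim_\F\calV=\dim_\F A(V)+\dim_\F W\leq dr^2+dr(n-r)=dnr.$$

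From now on we suppose that $\dim_\F\calV=dnr$. Both terms in the last sum then reach their bounds, that is,
\begin{equation}\label{tight}
A(\calV)=\Mat_r(\D)\quad\text{and}\quad \dim_\F W=dr(n-r).
\end{equation}

\subsection{Equality, Case 1: $r>1$ or $\#\D>2$.}

\begin{claim}\label{split}
One of the maps $B$ and $C$ vanishes on $W$.
\end{claim}

\begin{proof}
Let $B_i(M)$ be the $i$-th row of $B(M)$ and $C_j(M)$ the $j$-th column of $C(M)$.
Among the $\F$-linear maps $B_1,\dots,B_r,C_1,\dots,C_r$, call \emph{active} those that are not identically zero on $W$.
Suppose that the claim fails, so that there are active maps of both kinds.

Take any active $B_i$ and any active $C_j$. By \eqref{tight}, there is $M\in\calV$ such that $A(M)$ is obtained from $I_{r-1}$
by inserting a zero row in position $i$ and a zero column in position $j$ (for $r=1$, this means $A(M)=0$).
By Lemma \ref{block}(ii), the affine space $M+W$ is the union of its two subsets defined by $B_i=0$ and by $C_j=0$.
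Neither is the whole of $M+W$, since both maps are active, and hence neither is empty. Lemma \ref{cover} shows that
$$W\cap\Ker B_i=W\cap\Ker C_j$$
and that this subgroup has index $2$ in $W$.

As the pair was arbitrary, all the active maps have the same kernel $H$ in $W$, of index $2$.
Both $B$ and $C$ vanish on $H$, so $H=\{0\}$ by \eqref{schur}. Thus $\# W=2$.
But $W$ is isomorphic to $\D^{r(n-r)}$ over $\F$ by \eqref{tight}, so $r=1$ and $\#\D=2$, a contradiction.
\end{proof}

Suppose first that $B$ vanishes on $W$. Then so does $Z$, by \eqref{schur}, and comparing dimensions gives
$$W=\biggl\{\begin{bmatrix} 0 & 0\\ Y & 0\end{bmatrix}\mid Y\in\Mat_{n-r,r}(\D)\biggr\}.$$
Let $P\in\GL_r(\D)$. By \eqref{tight}, some $M\in\calV$ has $A(M)=P$; adding an element of $W$, we arrange that $C(M)=0$.
Lemma \ref{block}(i), applied to the matrices of $M+W$, gives
$$Z(M)=YP^{-1}B(M)\quad\text{for all $Y\in\Mat_{n-r,r}(\D)$.}$$
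Taking $Y=0$ yields $Z(M)=0$, and letting $Y$ vary then yields $B(M)=0$.
So $\calV$ contains $\begin{bmatrix} P & 0\\ 0 & 0\end{bmatrix}$ for every invertible $P$.
By Lemma \ref{diff}, $V$ contains $\begin{bmatrix} K & 0\\ 0 & 0\end{bmatrix}$ for every $K\in\Mat_r(\D)$.
Together with $W$, these matrices span $\calR(0,r)$, which has dimension $dnr$.
Hence $V=\calR(0,r)$ and $\calV=J+V=\calR(0,r)$. This is conclusion (a).

Suppose now that $C$ vanishes on $W$. By \eqref{schur}, the matrices of $W$ are zero outside the upper-right block.
Then \eqref{tight} gives $dr(n-r)\leq dr(p-r)$, so $n=p$ and that block takes every value on $W$.
The preceding argument applies with $B$ and $C$ exchanged, the identity being now $Z(M)=C(M)P^{-1}Y$ for all $Y\in\Mat_{r,p-r}(\D)$.
It gives $\calV=\calR(r,0)$, which is conclusion (b).

\subsection{Equality, Case 2: $r=1$ and $\#\D=2$.}

Here $n\geq p\geq 2$ and $\#\calV=2^n$. Each matrix of $\calV$ has its column space inside one of the $2^n-1$ one-dimensional subspaces of $\D^n$.
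Two distinct matrices must share such a subspace, and their difference has rank $1$.
We may therefore replace $\calV$ with an equivalent space for which $E_{2,1}\in V$; the condition $J\in\calV$ is no longer needed.

Let $\calL$ be the space of matrices that are zero outside the second row.
If $M\in\calV$ has a non-zero column $x$ beyond the first one, then $M$ and $M+E_{2,1}$ both have column space $x\D$.
This forces $\im E_{2,1}=x\D$, and so $M\in\calL$. (This observation is the rank $1$ case of the extraction lemma of \cite{dSPskew}.) Thus
$$\calV\subset\calR(0,1)\cup\calL.$$
If $\calV\subset\calR(0,1)$, the two sets have the same size and (a) holds.
If $\calV\subset\calL$, then $2^n\leq 2^p$, so $n=p$, $\calV=\calL$, and (b) holds.

Otherwise, Lemma \ref{cover} applies to $\calV\cap\calR(0,1)$ and $\calV\cap\calL$.
Their common translation vector space has index $2$ in $V$ and lies in $\calR(0,1)\cap\calL=\{0,E_{2,1}\}$.
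Hence $2^n\leq 4$, and $n=p=2$. As the two pieces are disjoint, $\calV$ contains neither $0$ nor $E_{2,1}$.
Only four matrices of $\calR(0,1)\cup\calL$ remain, so
$$\calV=\{E_{1,1},\;E_{1,1}+E_{2,1},\;E_{2,2},\;E_{2,2}+E_{2,1}\}=\calU_2.$$
This is conclusion (c), and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{9}

\bibitem{Dieudonne}
J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables,
\emph{Arch. Math.} \textbf{1} (1949), 282--287.

\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{Meshulam}
R. Meshulam, On the maximal rank in a subspace of matrices,
\emph{Quart. J. Math. Oxford (2)} \textbf{36} (1985), 225--229.

\bibitem{affpres}
C. de Seguins Pazzis, The affine preservers of non-singular matrices,
\emph{Arch. Math.} \textbf{95} (2010), 333--342. Numbering as in arXiv:1003.5675.

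\bibitem{dSPclass}
C. de Seguins Pazzis, The classification of large spaces of matrices with bounded rank,
\emph{Israel J. Math.} \textbf{208} (2015), 219--259. arXiv:1004.0298.

\bibitem{dSPskew}
C. de Seguins Pazzis, The Flanders theorem over division rings,
arXiv:1504.01986 (2015).

\bibitem{Semrl}
P. \v{S}emrl, Invertibility preservers on central simple algebras,
\emph{J. Algebra} \textbf{408} (2014), 42--60.

\bibitem{Wigderson}
Y. Wigderson, Duality for matrix space questions,
arXiv:2609.29177 (2026).

\end{thebibliography}

\end{document}
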